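\documentclass{article}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
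\newcommand{\vf}{\mathbf{f}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RE}{\mathfrak{E}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\av}[1]{\{#1\}}
\newcommand{\ym}[1]{\langle \nu;#1\rangle}

\title{Unconditional convergence and first order error estimates for\\ a finite volume scheme for the stochastic barotropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semi-discrete Lax--Friedrichs finite volume approximations of the three-dimensional barotropic Euler equations with multiplicative Brownian noise. Chaudhary and Koley obtained convergence to a dissipative measure-valued martingale solution by assuming that the numerical density and momentum are uniformly bounded and that the density stays uniformly away from zero. For the scheme with local diffusion coefficient we remove all these assumptions, for every adiabatic exponent $\gamma>1$ and for finite energy data which may contain vacuum. For the global coefficient we need only that the smallest density is, in probability, large compared with the mesh size $h$. The limit is defined on the original probability space. On the lifespan of a strong solution we prove that the error is $O(h)$ in all moments, after the usual localization of the strong solution. This rate is optimal. It requires no assumption on the numerical solution and holds for both coefficients, provided in the global case that the noise coefficient has a locally Lipschitz derivative.
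\end{abstract}

\tableofcontents

\section{Introduction}

A random force in the momentum balance is a standard way to account for unresolved or uncertain effects in a gas. We consider the resulting stochastic barotropic Euler system for the density $\vr$ and the momentum $\vm=\vr\vu$ on the torus $\T=(\R/\mathbb Z)^3$:
\begin{equation}\label{P1}
\begin{aligned}
\D\vr+\Div\vm\,\D t&=0,\\
\D\vm+\Big[\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla\vr^\gamma\Big]\D t&=\sum_{k\ge1}\Psi_k(x,\vr,\vm)\,\D W_k .
\end{aligned}
\end{equation}
Here $\gamma>1$, the $W_k$ are independent Brownian motions, and the coefficients $\Psi_k$ are Lipschitz in $(\vr,\vm)$; see Subsection~\ref{stoc}. The initial state $(\vr_0,\vm_0)$ may be random.

\subsection{Compressible Euler Equations}

In one space dimension, \eqref{P1} has global martingale entropy solutions, by Berthelin and Vovelle \cite{BV} and Chen, Huang and Wang \cite{CHW}. In several dimensions, Breit and Mensah \cite{BM} constructed strong solutions up to a stopping time, and Breit, Feireisl and Hofmanov\'a \cite{BFH} showed that weak solutions are not unique. Global dissipative measure-valued martingale solutions were constructed by Hofmanov\'a, Koley and Sarkar \cite{HKS}. They agree with the strong solution while it exists, and so they are a natural target for a numerical method.

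\subsection{Numerical Schemes}

Feireisl, Luk\'a\v cov\'a-Medvid'ov\'a and Mizerov\'a \cite{FLM} proved that deterministic Lax--Friedrichs type schemes generate dissipative measure-valued solutions. Their hypotheses include a uniform lower bound on the numerical density. Chaudhary and Koley \cite{CK} extended this approach to \eqref{P1}. They formulate the scheme with either a local or a global diffusion coefficient and carry out the analysis for the global one. Their main theorem assumes that
\begin{equation}\label{old}
0<\underline\vr\le\vr_h\le\overline\vr,\qquad|\vm_h|\le\overline m\qquad\p\text{-a.s., uniformly in }h,
\end{equation}
with deterministic constants. They deduce convergence of Ces\`aro means, and convergence to the strong solution without a rate.

Breit, Moyo and \"Offner \cite{BMO} pointed out that bounds like \eqref{old} are unrealistic under Gaussian forcing. For example, if $\Psi_1=\vr\ve_1$ is the only nonzero coefficient, then the total momentum of the numerical solution changes by a nonzero multiple of $W_1(t)\ve_1$, and \eqref{old} fails for every $h$. The paper \cite{BMO} treats discontinuous Galerkin and finite volume schemes for the complete stochastic Euler system. It assumes uniform bounds up to a stopping time independent of $h$, and obtains convergence in law and an error estimate of order $1/2$.

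Without noise, unconditional convergence is known for schemes with an added viscosity of Navier--Stokes type; see She, Wang and Zhao \cite{SWZ} and the references there. The best bound on the relative energy in \cite{SWZ} is $O(h)$, which means order $1/2$ for the solution, and it assumes bounded numerical solutions. The relative entropy estimates of Jovanovi\'c and Rohde \cite{JR} and of Canc\`es, Mathis and Seguin \cite{CMS} also concern bounded approximations and give orders $1/2$ and $1/4$. The full formal order is known for smooth deterministic schemes and sufficiently smooth solutions, by the classical argument of Strang \cite{Strang}; see Ranocha \cite{Ranocha} for entropy conservative methods. The local Lax--Friedrichs flux is only locally Lipschitz, and in three dimensions an $O(h)$ error in $L^2$ gives no pointwise control of the numerical solution.

\subsection{Scope and Outline of the Paper}

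We keep the numerical flux of \cite{CK} and add neither viscosity nor a cut-off. Our results are the following.
\begin{itemize}
\item[(1)] For either diffusion coefficient, the scheme has a unique global solution with positive density. In \cite{CK}, positivity is conditional on a bound for the numerical velocity.
\item[(2)] With the local coefficient, the scheme generates a dissipative measure-valued martingale solution with \emph{no} hypothesis on the numerical solutions. With the global coefficient, \eqref{old} is replaced by the single condition $h/\min\vr_h\to0$ in probability. The limit is driven by the given Wiener process, and Ces\`aro means converge almost surely along a deterministic subsequence.
\item[(3)] On the lifespan of a strong solution the relative energy is $O(h^2)$ and the error is $O(h)$. This holds for both coefficients with no hypothesis on the numerical solutions. For the global coefficient we use one more derivative of the noise.
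\end{itemize}
To our knowledge, (2) and (3) for the local coefficient are new even when $\Psi=0$.

The main observation concerns the numerical diffusion on a face. Let $s$ be the maximal wave speed. The diffusive flux $\max(s_K,s_L)(\vU_L-\vU_K)$ equals the exact difference $s_L\vU_L-s_K\vU_K$ plus a remainder. The exact difference can be moved onto the test function, and $s\vU$ is bounded by the energy. The remainder is controlled by the energy dissipation, uniformly up to vacuum (Lemma~\ref{face}).

Several other tools are borrowed. The discrete energy balance follows Tadmor \cite{Tadmor}, and the relative energy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Young measures which count $\omega$ among their variables were used for scalar conservation laws in \cite{BVW,BCG}. Gess and Lasarzik \cite{GL} recently constructed probabilistically strong generalized solutions for incompressible fluids. The use of Ces\`aro means comes from Balder \cite{Balder} and from \cite{FLM1,CK}.

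Section~\ref{prelim} fixes the setting and states the results. Sections~\ref{stability} and~\ref{consistency} treat stability and consistency, and Section~\ref{proof1} contains the passage to the limit. Section~\ref{relative} derives a discrete relative energy inequality. Section~\ref{proof2} deals with Ces\`aro means, and Section~\ref{proof3} proves the error estimate.

\section{Preliminaries and Main Results}\label{prelim}

We fix $T>0$. The letters $C$ and $c$ denote positive deterministic constants which do not depend on $h$.

\subsection{Analytic framework}

Let $\M=[0,\infty)\times\R^3$, $\M_+=(0,\infty)\times\R^3$ and $\Gamma=\frac{2\gamma}{\gamma+1}$. Put $p(\vr)=\vr^\gamma$ and $P(\vr)=\vr^\gamma/(\gamma-1)$. For $\vU=(\vr,\vm)\in\M_+$ and $\vu=\vm/\vr$, the flux, the energy and the maximal wave speed are
\[
\vf_i(\vU)=\big(m_i,\;m_i\vu+p(\vr)\ve_i\big),\qquad
\eta(\vU)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad
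s(\vU)=|\vu|+\sqrt{p'(\vr)} .
\]
We set $\vf_i=0$ on $\{\vr=0\}$, $\eta(0,0)=0$, and $\eta(0,\vm)=\infty$ for $\vm\ne0$. Then $\eta$ is convex and lower semicontinuous on $\M$. On $\M_+$ we have $\eta'=(P'(\vr)-\frac12|\vu|^2,\vu)$, the Hessian $\eta''$ is positive definite, and each $\eta''\vf_i'$ is symmetric. Young's inequality gives on $\M_+$
\begin{equation}\label{growth}
\vr s^2+\vr^\gamma+|\vm|^\Gamma\le C\eta,\qquad
|\vU|+s|\vU|+|\vf_i(\vU)|\le C(\vr+\eta)\le C(1+\eta).
\end{equation}

We use the Prokhorov theorem for Young measures \cite{Balder} and the theorem of Koml\'os \cite{Komlos} in the following forms.

\begin{Lemma}\label{young}
Let $(X,\mathcal A,\mu)$ be a finite measure space and $S$ a closed subset of a Euclidean space. Let $\zeta_n:X\to S$ be bounded in $L^1$. There are a subsequence, not relabelled, and a measurable family $(\nu_y)_{y\in X}$ of probability measures on $S$ with these properties.
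\begin{itemize}
\item[(a)] If $G:S\to[0,\infty]$ is lower semicontinuous and $0\le g\in L^\infty(X)$, then
$\int g\ym{G}\,\D\mu\le\liminf\int g\,G(\zeta_n)\,\D\mu$.
\item[(b)] If $G$ is continuous and $G(\zeta_n)$ is uniformly integrable, then $G(\zeta_n)\rightharpoonup\ym G$ in $L^1(X)$.
\item[(c)] Along any further subsequence, $\frac1n\sum_{j\le n}\delta_{\zeta_j(y)}\to\nu_y$ narrowly for a.e.\ $y$.
\end{itemize}
We then say that the subsequence \emph{generates} $\nu$.
\end{Lemma}

\begin{Lemma}\label{komlos}
A bounded sequence in $L^1(X)$ has a subsequence such that the Ces\`aro means of every further subsequence converge a.e.\ to one and the same integrable function. If the sequence converges weakly in $L^1(X)$, this function is its weak limit.
\end{Lemma}

\subsection{Background on the stochastic framework}\label{stoc}

Let $(\Omega,\mathbb F,(\mathbb F_t),\p)$ be a stochastic basis satisfying the usual conditions, and let $W=(W_k)_{k\ge1}$ be a cylindrical $(\mathbb F_t)$-Wiener process. We equip $\Omega_T=\Omega\times(0,T)$ with the predictable $\sigma$-algebra. Throughout, $\Psi_k:\T\times\M\to\R^3$ is continuous and
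\begin{equation}\label{noise}
\Psi_k(x,0)=0,\qquad|\Psi_k(x,\vU)-\Psi_k(x,\vU')|\le\beta_k|\vU-\vU'|,\qquad\sum_k\beta_k^2<\infty .
\end{equation}
This covers the coefficients allowed in \cite{CK}. We write $\vH_k=(0,\Psi_k)$. The It\^o correction to the energy involves $J(x,\vU)=\vr^{-1}\sum_k|\Psi_k(x,\vU)|^2$, which we set to zero when $\vr=0$. It is continuous on $\T\times\M_+$, and there
\begin{equation}\label{noisegrowth}
J\le C(\vr+\eta),\qquad|\Psi_k|+|\vu\cdot\Psi_k|\le C\beta_k(1+\eta).
\end{equation}
The next condition is used only in the error estimate for the global coefficient:
\begin{equation}\label{noise2}
\begin{gathered}
\text{for each compact }\K\subset\M_+,\ \nabla_\vU\Psi_k\text{ exists and is Lipschitz on }\T\times\K,\\
\text{with constants }\beta_k'\text{ such that }\textstyle\sum_k(\beta_k')^2<\infty .
\end{gathered}
\end{equation}

All moment bounds will come from the following standard estimate.

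\begin{Lemma}\label{gronwall}
Let $X,A\ge0$ be continuous adapted processes and $M$ a continuous local martingale with $M(0)=0$. Suppose that on $[0,T]$
\[
X(t)+A(t)\le X(0)+C_0\int_0^tX\,\D\tau+M(t),\qquad\D\langle M\rangle\le C_0X^2\,\D t .
\]
Then $\E\sup_{t\le T}(X+A)^q\le C(q,C_0,T)\,\E X(0)^q$ for every $q\ge2$.
\end{Lemma}

\begin{proof}
We may assume $\E X(0)^q<\infty$. Stop the processes when $X+A\ge n$, and let $g(t)$ be the expectation of $\sup_{[0,t]}(X+A)^q$ for the stopped processes. The Burkholder--Davis--Gundy and H\"older inequalities give $g(t)\le C\,\E X(0)^q+C\int_0^tg\,\D\tau$. Apply Gronwall's lemma and let $n\to\infty$.
\end{proof}

The hypotheses of this lemma are preserved by stopping, and by multiplication with the indicator of a set in $\mathbb F_0$.

\subsection{Stochastic compressible Euler equations}

We use the strong solutions of \cite{BM,CK}. Fix $\ell>7/2$, so that $W^{\ell,2}(\T)\subset C^2(\T)$.

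\begin{Definition}[Local strong pathwise solution]\label{strong}
Let $\mathfrak t\le T$ be an a.s.\ positive stopping time and $\vV=(r,r\vv)$. The pair $(\vV,\mathfrak t)$ is a local strong pathwise solution if $\vV(\cdot\wedge\mathfrak t)$ is adapted, has paths in $C([0,T];W^{\ell,2}(\T))$, has density $r>0$, and satisfies for each $x\in\T$
\[
\D\vV+\sum_i\partial_i\vf_i(\vV)\,\D t=\sum_k\vH_k(x,\vV)\,\D W_k\quad\text{on }[0,\mathfrak t].
\]
\end{Definition}

At this regularity the pointwise equation follows from the distributional one by mollification in $x$. For $R\ge1$ we put
\begin{equation}\label{tau}
\begin{gathered}
\mathcal N(t)=\|\vV(t)\|_{W^{\ell,2}}+\|1/r(t)\|_{L^\infty},\qquad\Omega_R=\{\mathcal N(0)\le R\},\\
\tau_R=\mathfrak t\wedge\inf\{t\le\mathfrak t:\mathcal N(t)\ge R\}.
\end{gathered}
\end{equation}
These objects depend only on the exact solution. Since $\mathcal N$ is continuous, almost every $\omega$ satisfies $\omega\in\Omega_R$ and $\tau_R(\omega)=\mathfrak t(\omega)$ for all large $R$.

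\subsection{Measure-valued solutions}

Let $\vU_0=(\vr_0,\vm_0)$ be an $\mathbb F_0$-measurable element of $L^\gamma(\T)\times L^\Gamma(\T)$ with $\vr_0\ge0$ and
\[
E_0:=\int_{\T}\eta(\vU_0)\,\D x<\infty\quad\p\text{-a.s.}
\]
The following is the solution concept of \cite{CK}, with the stochastic basis and the Wiener process prescribed.

\begin{Definition}[Dissipative measure-valued martingale solution]\label{dmv}
A measurable family $\nu=(\nu^\omega_{t,x})$ of probability measures on $\M$, indexed by $\Omega_T\times\T$, is a dissipative measure-valued martingale solution with data $\vU_0$ if the following holds. There are a predictable process $\mathcal D\ge0$, predictable measures $\mu_m(t)$ (matrix-valued) and $\mu_e(t)$ on $\T$, and a continuous square integrable martingale $M_E$, such that:
\begin{itemize}
\item[(i)] The barycentre of $\nu$ agrees a.e.\ with an adapted process $\vU=(\vr,\vm)$ with paths in $C_w([0,T];L^\gamma\times L^\Gamma)$. With $E(t)=\int_{\T}\ym\eta\,\D x+\mathcal D(t)$, the random variables $\operatorname{ess\,sup}_tE(t)$ and $\sup_t\|\vU(t)\|_{L^\gamma\times L^\Gamma}$ have moments of all orders.
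\item[(ii)] Almost surely, for all $t\in[0,T]$ and all smooth $\varphi$ and $\vphi$,
\begin{align*}
\int_{\T}(\vr(t)-\vr_0)\varphi\,\D x&=\int_0^t\!\!\int_{\T}\vm\cdot\nabla\varphi\,\D x\,\D\tau,\\
\int_{\T}(\vm(t)-\vm_0)\cdot\vphi\,\D x&=\int_0^t\!\!\int_{\T}\Big\langle\nu;\frac{\vm\otimes\vm}\vr+p(\vr)\mathbb I\Big\rangle:\nabla\vphi\,\D x\,\D\tau
+\int_0^t\!\!\int_{\T}\nabla\vphi:\D\mu_m\,\D\tau\\
&\quad+\sum_k\int_0^t\!\!\int_{\T}\ym{\Psi_k(x,\cdot)}\cdot\vphi\,\D x\,\D W_k .
\end{align*}
\item[(iii)] Almost surely $E$ has one-sided essential limits and, with $E(0-)=E_0$, for all $0\le t_1<t_2<T$,
\[
E(t_2+)\le E(t_1-)+\frac12\int_{t_1}^{t_2}\Big(\int_{\T}\ym{J(x,\cdot)}\,\D x+\mu_e(\T)\Big)\D\tau+M_E(t_2)-M_E(t_1).
\]
\item[(iv)] $|\mu_m|(\T)+|\mu_e|(\T)\le C\mathcal D$ a.e.\ in $\Omega_T$.
\end{itemize}
\end{Definition}

\subsection{Numerical scheme}

\subsubsection{Spatial discretization}

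Let $h=1/N$ with an integer $N\ge3$. Let $\mathcal T$ be the partition of $\T$ into cubes $K$ of side $h$ with centres $x_K$, and set $x^h(x)=x_K$ for $x\in K$. Grid functions are identified with piecewise constant functions, and $\Pi_h$ denotes averaging over cells. A face is written $\sigma=K|L$ with $L=K+h\ve_i$. In any formula attached to a face, $i$ denotes this direction. We put
\[
\jump g=g_L-g_K,\quad\av g=\frac{g_K+g_L}2,\quad
(D_ig)_K=\frac{g_{K+h\ve_i}-g_K}h,\quad
(\partial_i^hg)_K=\frac{g_{K+h\ve_i}-g_{K-h\ve_i}}{2h}.
\]
Let $\Delta_h$ be the seven-point Laplacian. For a function $F$ on faces, let $(\Div_hF)_K=h^{-1}\sum_i(F_{K|K+h\ve_i}-F_{K-h\ve_i|K})$. With the scalar product $(\varphi,g)=h^3\sum_K\varphi_K\cdot g_K$, summation by parts gives
\begin{equation}\label{sbp}
\begin{gathered}
-(\varphi,\Div_hF)=h^2\sum_\sigma\jump\varphi\cdot F_\sigma,\qquad
h^2\sum_\sigma\jump\varphi\cdot\av{g_i}=\sum_i(\partial_i^h\varphi,g_i),\\
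-h^2\sum_\sigma\jump\varphi\cdot\jump g=h(\Delta_h\varphi,g).
\end{gathered}
\end{equation}
The discrete Sobolev norms are $\|g\|_0^2=(g,g)$, $\|g\|_1^2=\|g\|_0^2+\sum_j\|D_jg\|_0^2$ and $\|g\|_2^2=\|g\|_1^2+\sum_{i,j}\|D_iD_jg\|_0^2$.

\begin{Lemma}\label{sobolev}
Every real grid function satisfies
\[
(\max g-\min g)^2\le C\sum_\sigma\jump g^2,\qquad
\|g\|_{L^\infty}^2\le C\|g\|_1\|g\|_2\le Ch^{-1}\|g\|_1^2 .
\]
\end{Lemma}

\begin{proof}
Expand $g$ in a discrete Fourier series with frequencies $|n_j|\le N/2$. The symbol of $D_j$ has modulus between $4|n_j|$ and $2\pi|n_j|$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{n\ne0}|\hat g_n|\Big)^2\le CN\sum_j\|D_jg\|_0^2=C\sum_\sigma\jump g^2 .
\]
Splitting the sum at $|n|=a\ge1$ gives in the same way $\sum_n|\hat g_n|\le C(a^{1/2}\|g\|_1+a^{-1/2}\|g\|_2)$. Take $a=\|g\|_2/\|g\|_1$, and note that $\|g\|_2\le Ch^{-1}\|g\|_1$.
\end{proof}

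\subsubsection{Entropy stable flux and the scheme}

The numerical solution $\vU_h=(\vr_h,\vm_h)=(\vU_K)_{K\in\mathcal T}$ solves
\begin{equation}\label{scheme}
\D\vU_K+(\Div_h\mathbf F)_K\,\D t=\sum_k\vH_k(x_K,\vU_K)\,\D W_k,\qquad
\mathbf F_\sigma=\av{\vf_i(\vU_h)}-\lambda_\sigma\jump{\vU_h}.
\end{equation}
With $s_K=s(\vU_K)$, the two diffusion coefficients considered in \cite{FLM,CK} are
\[
\text{\emph{local}: }\ \lambda_\sigma=\max(s_K,s_L),\qquad\qquad
\text{\emph{global}: }\ \lambda_\sigma=\lambda=\max_{K\in\mathcal T}s_K .
\]
We take $\vU_K(0)=(\Pi_h\vU_0)_K$, except that $\vU_K(0)=(h,0)$ if $\vr_0$ vanishes a.e.\ on $K$. Write $E_h(t)=\int_{\T}\eta(\vU_h(t))\,\D x$. By Jensen's inequality,
\begin{equation}\label{init}
E_h(0)\le E_0+P(h),\qquad\text{and}\qquad\vU_h(0)\to\vU_0\ \text{ in }L^1(\T)\quad\p\text{-a.s.}
\end{equation}
Proposition~\ref{energy} shows that, for either coefficient, \eqref{scheme} has a unique solution on $[0,T]$ and that
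\[
\underline\vr_h:=\min_{t\le T}\min_{K}\vr_K(t)>0\quad\p\text{-a.s.}
\]

\subsection{Statements of main results}

\begin{Theorem}\label{main}
Let $\gamma>1$, let \eqref{noise} hold, and let $E_0$ have moments of all orders. Suppose that
\begin{itemize}
\item[(A)] the diffusion coefficient is the local one, or
\item[(B)] it is the global one, and $h/\underline\vr_h\to0$ in probability.
\end{itemize}
Then every sequence $h\to0$ has a subsequence along which $\vU_h$ generates a Young measure $\nu$ on $\Omega_T\times\T$, and $\nu$ is a dissipative measure-valued martingale solution of \eqref{P1} with data $\vU_0$, on the given stochastic basis and with the given Wiener process.
\end{Theorem}

Averaging turns this into almost sure convergence.

\begin{Theorem}\label{cesaro}
In Theorem~\ref{main}, let $\vU$ be the barycentre of $\nu$. There is a further deterministic subsequence $(h_j)$ such that, $\p$-a.s.,
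\[
\frac1n\sum_{j=1}^n\vU_{h_j}\to\vU\quad\text{a.e.\ in }(0,T)\times\T\text{ and in }C_w([0,T];L^\gamma\times L^\Gamma),
\]
and $\frac1n\sum_{j\le n}\delta_{\vU_{h_j}(t,x)}\to\nu^\omega_{t,x}$ narrowly for a.e.\ $(t,x)$.
\end{Theorem}

To state the error estimate, write $G(\vU|\vV)=G(\vU)-G(\vV)-G'(\vV)(\vU-\vV)$ for a differentiable function $G$. In particular, the relative energy is $\eta(\vU|\vV)=\frac12\vr|\vu-\vv|^2+P(\vr|r)$.

\begin{Theorem}\label{rate}
Let $\gamma>1$ and let \eqref{noise} hold. Let $(\vV,\mathfrak t)$ be a local strong pathwise solution and $\vU_0=\vV(0)$. Use either the local coefficient, or the global coefficient together with \eqref{noise2}. Set
\[
\operatorname{err}_h(t)=\|\vr_h(t)-r(t)\|_{L^{\gamma\wedge2}(\T)}+\|\vm_h(t)-(r\vv)(t)\|_{L^\Gamma(\T)} .
\]
For all $R\ge1$ and $1\le q<\infty$ there is a constant $C$ such that, for all $h$,
\begin{equation}\label{rateq}
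\E\Big[\mathbf 1_{\Omega_R}\sup_{t\le\tau_R}\Big(\int_{\T}\eta(\vU_h|\vV)\,\D x\Big)^q\Big]\le Ch^{2q},\qquad
\E\Big[\mathbf 1_{\Omega_R}\sup_{t\le\tau_R}\operatorname{err}_h(t)^q\Big]\le Ch^q .
\end{equation}
Moreover, for every $\alpha<1$, $h^{-\alpha}\sup_{t\le\mathfrak t}\operatorname{err}_h(t)\to0$ almost surely along the full sequence $h=1/N$.
\end{Theorem}

\begin{Remark}
The order in \eqref{rateq} is optimal. If $r\in C^1(\T)$ is not constant, Taylor's formula gives
\[
h^{-1}\|r-\Pi_hr\|_{L^1}\to\int_{\T}\int_{[-1/2,1/2]^3}|\nabla r(x)\cdot\xi|\,\D\xi\,\D x>0,
\]
and every grid function $g$ satisfies $\|r-\Pi_hr\|_{L^1}\le2\|r-g\|_{L^1}$. Also, a maximal strong solution is exhausted by local ones. The almost sure rate therefore holds on every compact subinterval of its lifespan.
\end{Remark}

\begin{Remark}
Hypothesis \eqref{old} implies the condition in (B). We do not know whether that condition can be dropped for the global coefficient beyond the lifespan of a strong solution. The mode of convergence in Theorem~\ref{main} differs from that in \cite{CK}, where the Young measure is formed for fixed $\omega$ after a change of probability space. Here the space is kept and the convergence is weak in $\omega$ as well. Theorems~\ref{cesaro} and~\ref{rate} are the pathwise statements.
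\end{Remark}

\section{Stability of the Numerical Scheme}\label{stability}

\subsection{Estimates on a single face}

Let $\vU_K,\vU_L\in\M_+$ be arbitrary states on the two sides of a face $\sigma$. Define
\[
\Lambda_\sigma=\max(s_K,s_L),\qquad
Q_\sigma=\jump{\eta'(\vU)}\cdot\jump\vU,\qquad
\Xi_\sigma(\vU)=\jump{\eta'(\vU)}\cdot\av{\vf_i(\vU)}-\jump{p\,u_i}.
\]
Thus $Q_\sigma$ measures the dissipation by the diffusive flux, and $\Xi_\sigma$ the energy produced by the central flux. From $\jump{\vr\vu}=\av\vr\jump\vu+\av\vu\jump\vr$ and $\frac12\jump{|\vu|^2}=\av\vu\cdot\jump\vu$ we get
\begin{equation}\label{Q}
Q_\sigma=\av\vr\,|\jump\vu|^2+\jump\vr\jump{P'(\vr)}\ge0 .
\end{equation}

\begin{Lemma}\label{face}
The following hold, with constants in (b) and (c) depending only on $\gamma$.
\begin{itemize}
\item[(a)] $|\Xi_\sigma|\le\frac12\Lambda_\sigma Q_\sigma$. If both states lie in a compact set $\K\subset\M_+$, then also $|\Xi_\sigma|\le C_\K|\jump\vU|^3$.
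\item[(b)] $\av\vr\jump s^2\le CQ_\sigma$.
\item[(c)] For every $\delta\in(0,1]$,
\[
\big|\Lambda_\sigma\jump\vU-\jump{s\vU}\big|\le C\delta\big(1+\eta(\vU_K)+\eta(\vU_L)\big)+C\delta^{-2}\Lambda_\sigma Q_\sigma .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We use $\av{m_i\vu}=\av{m_i}\av\vu+\frac14\jump{m_i}\jump\vu$, the product rule $\jump{pu_i}=\jump p\av{u_i}+\av p\jump{u_i}$, and $p'(\xi)=\xi P''(\xi)$. They give
\begin{align*}
\Xi_\sigma&=\jump{P'}\av{m_i}-\jump p\av{u_i}+\tfrac14\jump{m_i}|\jump\vu|^2\\
&=\int_{\vr_K}^{\vr_L}P''(\xi)\big(\av{m_i}-\xi\av{u_i}\big)\D\xi+\tfrac14\jump{m_i}|\jump\vu|^2 .
\end{align*}
The factor in the integral has the two forms
\[
\av{m_i}-\xi\av{u_i}=\tfrac12(\vr_K-\xi)u_{K,i}+\tfrac12(\vr_L-\xi)u_{L,i}=(\av\vr-\xi)\av{u_i}+\tfrac14\jump\vr\jump{u_i}.
\]
By the first form its modulus is at most $\frac12\Lambda_\sigma|\jump\vr|$. Together with $|\jump{m_i}|\le2\av\vr\Lambda_\sigma$ and \eqref{Q}, this proves the first bound. The cubic bound follows from the second form, since $\av\vr-\xi$ has integral zero and $P''$ is locally Lipschitz on $(0,\infty)$.

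For (b) and (c) we may assume by symmetry that $\vr_K=\theta\vr_L$ with $0<\theta\le1$.

(b) Let $a=\sqrt{p'(\vr)}$ and $\kappa=(\gamma-1)/2$, so that $a^2=(\gamma-1)P'$. Then $0\le\jump a=a_L(1-\theta^\kappa)\le\max(1,\kappa)\,a_L(1-\theta)$. Hence
\[
\av\vr\jump a^2\le\vr_L\jump a^2\le C\jump\vr\,a_L\jump a\le C\jump\vr\jump{a^2}\le C\jump\vr\jump{P'} .
\]
Now use $|\jump s|\le|\jump\vu|+|\jump a|$ and \eqref{Q}.

(c) We have
\[
\Lambda_\sigma\jump\vU-\jump{s\vU}=(\Lambda_\sigma-s_L)\vU_L-(\Lambda_\sigma-s_K)\vU_K .
\]
Since $|\vU|\le\vr(1+s)$, the modulus is at most $I:=2\av\vr(1+\Lambda_\sigma)|\jump s|$. If $|\jump s|\le\delta$, then $\Lambda_\sigma\le s_L+1$, and
\[
I\le2\delta\vr_L(2+s_L)\le C\delta(1+\eta(\vU_L)).
\]
If $|\jump s|>\delta$, then $\Lambda_\sigma>\delta$. So $1+\Lambda_\sigma\le2\Lambda_\sigma/\delta$ and $|\jump s|\le\jump s^2/\delta$. By (b),
\[
I\le4\delta^{-2}\Lambda_\sigma\av\vr\jump s^2\le C\delta^{-2}\Lambda_\sigma Q_\sigma .\qedhere
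\]
\end{proof}

\subsection{A priori estimates for the stochastic Euler system}

The next lemma excludes vacuum without any information on the size of the velocity. Its lower bound depends on $h$ and serves only to construct the numerical solution.

\begin{Lemma}[Positivity of the density]\label{positive}
For either coefficient, a local solution of \eqref{scheme} with values in $\M_+^{\mathcal T}$ satisfies, as long as it exists,
\[
\min_K\vr_K(t)\ge4^{1-N^3}\min_K\vr_K(0).
\]
\end{Lemma}

\begin{proof}
The densities are $C^1$ in time. For $\emptyset\ne\mathcal S\subset\mathcal T$ put $\vr_{\mathcal S}=\sum_{K\in\mathcal S}\vr_K$, and let
\[
\Phi(t)=\min_{\emptyset\ne\mathcal S\subset\mathcal T}4^{-\#\mathcal S}\vr_{\mathcal S}(t).
\]
This function is locally Lipschitz. Let $t>0$ be a point of differentiability and $\mathcal S$ a minimizer at $t$. Then $\Phi'(t)=4^{-\#\mathcal S}\vr_{\mathcal S}'(t)$.

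Let $K\in\mathcal S$ and $L\notin\mathcal S$ be neighbours. Comparing $\mathcal S$ with $\mathcal S\cup\{L\}$ gives $\vr_L\ge3\vr_{\mathcal S}\ge3\vr_K$. With $\mathbf n$ the unit normal from $K$ to $L$, the mass flux from $K$ to $L$ is
\[
\tfrac12(\vm_K+\vm_L)\cdot\mathbf n-\lambda_\sigma(\vr_L-\vr_K)\le\tfrac12\lambda_\sigma(3\vr_K-\vr_L)\le0,
\]
because $\lambda_\sigma\ge\max(|\vu_K|,|\vu_L|)$. Fluxes between two cells of $\mathcal S$ cancel, so $\vr_{\mathcal S}'(t)\ge0$. Thus $\Phi$ is nondecreasing, and $\vr_K(t)\ge4\Phi(t)\ge4\Phi(0)$ gives the claim.
\end{proof}

We denote the dissipation rate and the maximal energy by
\[
S_h(t)=h^2\sum_\sigma\lambda_\sigma Q_\sigma,\qquad Z_h=1+\sup_{t\le T}E_h(t).
\]

\begin{Proposition}[Existence and energy estimates]\label{energy}
For either coefficient, \eqref{scheme} has a unique continuous adapted solution on $[0,T]$ with values in $\M_+^{\mathcal T}$. Let $\xi_{h,k}=(\vu_h,\Psi_k(x^h,\vU_h))$. The process
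\begin{equation}\label{Y}
Y_h(t)=E_h(t)-\frac12\int_0^t\!\!\int_{\T}J(x^h,\vU_h)\,\D x\,\D\tau-\sum_k\int_0^t\xi_{h,k}\,\D W_k
\end{equation}
is nonincreasing. For all $q\ge2$ and $\Omega'\in\mathbb F_0$,
\begin{equation}\label{moments}
\E\Big[\mathbf 1_{\Omega'}\Big(Z_h+\int_0^TS_h\,\D t\Big)^q\Big]\le C\,\E\big[\mathbf 1_{\Omega'}(1+E_0)^q\big].
\end{equation}
\end{Proposition}

\begin{proof}
The coefficients of \eqref{scheme} are locally Lipschitz on the open set $\M_+^{\mathcal T}$. So there is a unique solution up to the limit of the exit times from an exhausting sequence of compact subsets. By \eqref{sbp}, and since $\sum_\sigma\jump{pu_i}=0$,
\[
-(\eta'(\vU_h),\Div_h\mathbf F)=h^2\sum_\sigma(\Xi_\sigma-\lambda_\sigma Q_\sigma)\le-\tfrac12S_h .
\]
Here we used Lemma~\ref{face}(a) and $\lambda_\sigma\ge\Lambda_\sigma$. It\^o's formula now gives $\D Y_h\le-\frac12S_h\,\D t$.

By \eqref{noisegrowth}, Lemma~\ref{gronwall} applies to $X=1+E_h$ and $A=\frac12\int_0^tS_h\,\D\tau$, stopped at the exit times. With \eqref{init} and monotone convergence, this proves \eqref{moments} on the interval of existence. Taking $\Omega'=\{E_0\le n\}$, $n\in\mathbb N$, shows that the energy is a.s.\ bounded on that interval. By Lemma~\ref{positive}, almost every path then stays in a compact subset of $\M_+^{\mathcal T}$. The solution therefore exists on $[0,T]$.
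\end{proof}

\section{Consistency of the Numerical Scheme}\label{consistency}

\begin{Proposition}\label{consistent}
Under the assumptions of Theorem~\ref{main} there are random variables $\epsilon_h\to0$ in probability with the following property. For all $\vphi\in C^2(\T;\R^4)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\begin{aligned}
\int_{\T}(\vU_h(t)-\vU_h(0))\cdot\vphi\,\D x
&=\sum_i\int_0^t\!\!\int_{\T}\vf_i(\vU_h)\cdot\partial_i\vphi\,\D x\,\D\tau\\
&\quad+\sum_k\int_0^t\!\!\int_{\T}\vH_k(x^h,\vU_h)\cdot\vphi\,\D x\,\D W_k+\mathcal R_h(t,\vphi),
\end{aligned}
\end{equation}
where $\sup_t|\mathcal R_h(t,\vphi)|\le\epsilon_h\|\vphi\|_{C^2}$.
\end{Proposition}

\begin{proof}
Let $\|\vphi\|_{C^2}\le1$ and $\vphi_h=\Pi_h\vphi$. Then
\[
|\jump{\vphi_h}|\le Ch,\qquad|\Delta_h\vphi_h|\le C,\qquad|\partial_i^h\vphi_h-\Pi_h\partial_i\vphi|\le Ch .
\]
Testing \eqref{scheme} with $\vphi_h$ and using \eqref{sbp} gives \eqref{weak}, with
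\[
\mathcal R_h(t,\vphi)=\int_0^t\Big[\sum_i\big(\partial_i^h\vphi_h-\Pi_h\partial_i\vphi,\vf_i(\vU_h)\big)+d_h\Big]\D\tau,\qquad
d_h=-h^2\sum_\sigma\lambda_\sigma\jump{\vphi_h}\cdot\jump{\vU_h}.
\]
By \eqref{growth}, the sum over $i$ is bounded by $ChZ_h$. It remains to estimate $d_h$.

\emph{Case (A).} Here $\lambda_\sigma=\Lambda_\sigma$, and \eqref{sbp} gives
\[
d_h=h\big(\Delta_h\vphi_h,s(\vU_h)\vU_h\big)-h^2\sum_\sigma\jump{\vphi_h}\cdot\big(\Lambda_\sigma\jump{\vU_h}-\jump{s(\vU_h)\vU_h}\big).
\]
By \eqref{growth} and Lemma~\ref{face}(c),
\[
|d_h|\le C\big(hZ_h+\delta Z_h+\delta^{-2}hS_h\big).
\]
Choose $\delta=h^{1/3}$. We may take $\epsilon_h=Ch^{1/3}(Z_h+\int_0^TS_h\,\D t)$, which tends to zero by \eqref{moments}.

\emph{Case (B).} Here $d_h=h\lambda(\Delta_h\vphi_h,\vU_h)$, so we may take $\epsilon_h=CZ_h(h+\int_0^Th\lambda\,\D t)$. By \eqref{growth}, $\underline\vr_h(\min_Ks_K)^2\le CE_h$. Lemma~\ref{sobolev} and Lemma~\ref{face}(b) therefore give
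\[
\underline\vr_h\lambda^2\le CE_h+C\sum_\sigma\av{\vr_h}\jump s^2\le CZ_h+C\sum_\sigma Q_\sigma .
\]
Put $\kappa_h=h/\underline\vr_h$ and multiply by $h^3\lambda/\underline\vr_h$. Since $h\le1$, we obtain $(h\lambda)^3\le C\kappa_h(Z_h\,h\lambda+S_h)$. Hence
\[
\int_0^Th\lambda\,\D t\le C(\kappa_hZ_h)^{1/2}+C\Big(\kappa_h\int_0^TS_h\,\D t\Big)^{1/3}.
\]
As $\kappa_h\to0$ in probability, \eqref{moments} shows that $\epsilon_h\to0$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{main}: Existence of a Measure-Valued Solution}\label{proof1}

The relations in Definition~\ref{dmv} are linear in the Young measure and the defects. We can therefore pass to the limit weakly, on the original probability space.

\subsection{Compactness and concentration defects}

By \eqref{growth} and \eqref{moments}, $\vU_h$ is bounded in $L^\Gamma(\Omega_T\times\T)$, and hence uniformly integrable. Apply Lemma~\ref{young} to $\zeta_h=(x^h,\vU_h)$, with values in $\T\times\M$. Since $x^h(x)\to x$ uniformly, the Young measure has the form $\delta_x\otimes\nu^\omega_{t,x}$. Below, $\ym G$ stands for $\langle\nu^\omega_{t,x};G(x,\cdot)\rangle$.

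Since $L^1(\T)\subset W^{-2,2}(\T)$, the bounds \eqref{growth}, \eqref{noisegrowth} and \eqref{moments} give a further subsequence along which
\begin{equation}\label{limits}
\begin{aligned}
G(\zeta_h)&\rightharpoonup\overline G&&\text{in }L^2(\Omega_T;W^{-2,2}),\quad G=\eta,\ J,\ \vU,\ \vf_i,\\
(\vH_k(\zeta_h))_k&\rightharpoonup(\ym{\vH_k})_k&&\text{in }L^2(\Omega_T;\ell^2(W^{-2,2})),\\
(\xi_{h,k})_k&\rightharpoonup(\xi_k)_k&&\text{in }L^2(\Omega_T;\ell^2),\\
Z_h&\rightharpoonup Z&&\text{in }L^2(\Omega).
\end{aligned}
\end{equation}
The second limit is identified by Lemma~\ref{young}(b), because $|\vH_k|\le\beta_k|\vU|$. For the same reason $\overline\vU=\ym\vU$. The variable $Z$ has moments of all orders.

Let $G\ge0$ be lower semicontinuous, and suppose that $G(\zeta_h)\rightharpoonup\overline G$ in $L^2(\Omega_T;W^{-2,2})$. We claim that
\begin{equation}\label{defect}
\mu_G:=\overline G-\ym G\,\D x\quad\text{is a nonnegative measure on }\T\text{ for a.e.\ }(\omega,t).
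\end{equation}
To see this, apply Lemma~\ref{young}(a) with $g=\mathbf 1_A(\omega,t)\varphi(x)$, where $A$ is predictable and $\varphi\ge0$ is smooth. The choice $\varphi=1$ shows that $\ym G$ is integrable. Letting $\varphi$ run through a countable dense set shows that $\mu_G$ is a nonnegative distribution a.e., which proves \eqref{defect}.

Take first $G=\eta$. Then $\nu$ gives no mass to $\{\vr=0,\vm\ne0\}$, and we define $\mathcal D=\mu_\eta(\T)\ge0$. The process $E=\int_{\T}\ym\eta\,\D x+\mathcal D$ is the weak limit of $E_h$ in $L^2(\Omega\times(0,T))$. Since $E_h\le Z_h$, we have $E\le Z$ a.e.

Next let $G$ be $J$ or a component of $\vf_i$, and define $\mu_G$ by the same formula. For $C$ large, the functions $C(\vr+\eta)\pm G$ dominate $\eta$. They are continuous where $\vr>0$ and equal to $\eta$ where $\vr=0$, so they are lower semicontinuous. As $\vr$ has no defect, \eqref{defect} applied to them gives
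\[
|\mu_G|\le C\mu_\eta .
\]
The mass flux $\vm$ has no defect either. Let $\mu_m$ be the matrix of defects of the momentum flux, and let $\mu_e=\mu_J$. Then (iv) of Definition~\ref{dmv} holds.

\subsection{Passage to the limit}

Define an adapted process with continuous paths in $W^{-3,2}(\T)$ by
\begin{equation}\label{U}
\vU(t)=\vU_0-\sum_i\int_0^t\partial_i\overline{\vf_i}\,\D\tau+\sum_k\int_0^t\ym{\vH_k}\,\D W_k .
\end{equation}
Fix $t$ and a smooth $\vphi$. Time integration and It\^o integration are bounded linear maps into $L^2(\Omega)$. By \eqref{limits}, the two integrals on the right of \eqref{weak} therefore converge weakly in $L^2(\Omega)$. The initial term converges by \eqref{init} and dominated convergence.

The remainder $\mathcal R_h(t,\vphi)$ is bounded in $L^2(\Omega)$, because every other term in \eqref{weak} is. It tends to zero in probability, and hence weakly in $L^2(\Omega)$. Consequently
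\[
\int_{\T}\vU_h(t)\cdot\vphi\,\D x\rightharpoonup\langle\vU(t),\vphi\rangle\quad\text{in }L^2(\Omega),\quad\text{for every }t .
\]
The left side is bounded in $L^2(\Omega)$ uniformly in $t$. Dominated convergence in $t$ shows that the process \eqref{U} agrees a.e.\ with $\overline\vU$, the barycentre of $\nu$. Thus \eqref{U} is exactly (ii).

By Jensen's inequality and \eqref{growth}, almost surely $\|\vr(t)\|_{L^\gamma}^\gamma+\|\vm(t)\|_{L^\Gamma}^\Gamma\le CZ$ for a.e.\ $t$. The paths are continuous in $W^{-3,2}$ and $L^\gamma\times L^\Gamma$ is reflexive. So the bound holds for all $t$, and the paths are weakly continuous in $L^\gamma\times L^\Gamma$. This proves (i).

Finally, let $M_E(t)=\sum_k\int_0^t\xi_k\,\D W_k$. By \eqref{limits}, the processes \eqref{Y} converge weakly in $L^2(\Omega\times(0,T))$ to
\[
Y(t)=E(t)-\frac12\int_0^t\Big(\int_{\T}\ym J\,\D x+\mu_e(\T)\Big)\D\tau-M_E(t).
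\]
Consider the elements of $L^2(\Omega\times(0,T))$ which, for a.e.\ $\omega$, agree a.e.\ with a nonincreasing function bounded above by $E_0(\omega)$. They form a closed convex set, which is therefore weakly closed. It contains $Y_h-P(h)$, by Proposition~\ref{energy} and \eqref{init}, and so it contains $Y$. Since $E-Y$ is continuous in time and vanishes at $t=0$, (iii) follows. \qed

\section{Discrete Relative Energy Inequality}\label{relative}

Let $(\vV,\mathfrak t)$ be a local strong pathwise solution and fix $R\ge1$. In this section we work on $\Omega_R$ and for $t\le\tau_R$, and constants may depend on $R$. Then $\|\vV(t)\|_{C^2}\le C$, and $\vV$ takes values in a compact convex set
\[
\K=\{\vU:\vr\ge1/R,\ |\vU|\le\overline r\},\qquad\overline r=\overline r(R).
\]
Let $\K'\subset\M_+$ be the closed $\frac1{2R}$-neighbourhood of $\K$. We regard $\vV$ as a grid function through $\vV_K=\vV(t,x_K)$, drop the index $h$ from $\vU_h$, and put
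\[
\vy=\vU-\vV,\quad\vw=\eta'(\vV),\quad\vz=\eta'(\vU)-\eta'(\vV),\quad
e_K=\eta(\vU_K|\vV_K),\quad\RE_h=h^3\sum_Ke_K .
\]

\begin{Lemma}\label{coercive}
Let $\vU\in\M_+$ and $\vV=(r,r\vv)\in\K$. Put $e=\eta(\vU|\vV)$ and $\mathbf g_k=\Psi_k(x,\vU)/\vr-\Psi_k(x,\vV)/r$. Then
\begin{gather}
\min(1,|\vU-\vV|^2)\le Ce,\qquad h|\vU-\vV|\le C(h^2+e),\qquad\eta(\vU)\le C(1+e),\label{co1}\\
|\vf_i(\vU|\vV)|\le Ce,\qquad\vr|\mathbf g_k|^2\le C\beta_k^2e .\label{co2}
\end{gather}
\end{Lemma}

\begin{proof}
Strict convexity of $P$, compactness, and the growth of $P$ at infinity give
\begin{equation}\label{Pc}
P(\vr|r)\ge c(\vr-r)^2\ \text{ if }\vr\le2\overline r,\qquad P(\vr|r)\ge c\vr^\gamma\ \text{ if }\vr>2\overline r .
\end{equation}
Since $\vm-r\vv=\vr(\vu-\vv)+(\vr-r)\vv$, we get $|\vU-\vV|\le Ce^{1/2}$ in the first range. In the second range, $|\vU-\vV|\le C(\vr+\vr|\vu-\vv|^2)\le Ce$. These bounds imply the first two inequalities in \eqref{co1}. The third follows from \eqref{Pc} and $\vr|\vu|^2\le2\vr|\vu-\vv|^2+C\vr$.

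The bound on the relative flux follows from the identity
\[
\vf_i(\vU|\vV)=\big(0,\ \vr(u_i-v_i)(\vu-\vv)+(\gamma-1)P(\vr|r)\ve_i\big).
\]
For the noise, put $\psi(\xi)=\Psi_k(x,\xi,\xi\vv)$. By \eqref{noise}, $|\Psi_k(x,\vU)-\psi(\vr)|\le\beta_k\vr|\vu-\vv|$. The function $\psi$ vanishes at $0$ and has Lipschitz constant at most $C\beta_k$. So for $0<\xi\le\xi'$,
\[
\Big|\frac{\psi(\xi)}\xi-\frac{\psi(\xi')}{\xi'}\Big|\le|\psi(\xi)|\Big(\frac1\xi-\frac1{\xi'}\Big)+\frac{|\psi(\xi)-\psi(\xi')|}{\xi'}\le C\beta_k\frac{\xi'-\xi}{\xi'} .
\]
Hence $\vr|\mathbf g_k|^2\le C\beta_k^2\big(\vr|\vu-\vv|^2+(\vr-r)^2/\max(\vr,r)\big)$, and \eqref{Pc} finishes the proof.
\end{proof}

Estimating the numerical diffusion as a consistency error would give at best $O(h)$ for $\RE_h$. To reach $O(h^2)$ we keep it together with the dissipation, and subtract the part which is linear in $\jump\vy$. That part will be summed by parts.

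\begin{Lemma}\label{relface}
Let $\lambda_\sigma$ be the local coefficient and $\lambda_\sigma^\vV=\max(s(\vV_K),s(\vV_L))$. Define
\[
G_\sigma=\lambda_\sigma\jump\vz\cdot\jump\vU-\Xi_\sigma(\vU)-\lambda^\vV_\sigma\jump\vw\cdot\jump\vy .
\]
There is $h_0=h_0(R)>0$ such that, for $h\le h_0$ and arbitrary $\vU_K,\vU_L\in\M_+$,
\[
G_\sigma\ge-Ch\,(h^2+e_K+e_L).
\]
\end{Lemma}

\begin{proof}
We have $|\jump\vV|+|\jump\vw|\le Ch$. Let $\varepsilon=|\vy_K|+|\vy_L|$. We distinguish two cases, according to a threshold $\delta_0\le\frac1{2R}$ chosen below.

\emph{Case 1: $\varepsilon\le\delta_0$.} All four states lie in $\K'$. Write $\jump{\eta'(\vU)}=A\jump\vU$ and $\jump\vw=B\jump\vV$, where $A$ and $B$ are the averages of $\eta''$ over the segments $[\vU_K,\vU_L]$ and $[\vV_K,\vV_L]$. These matrices are symmetric, $A\ge c\,\mathbb I$, and $|A-B|\le C\varepsilon$. Substituting $\jump\vU=\jump\vy+\jump\vV$, we find
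\[
\jump\vz\cdot\jump\vU=A\jump\vy\cdot\jump\vy+\jump\vw\cdot\jump\vy+(A-B)\jump\vV\cdot\big(2\jump\vy+\jump\vV\big).
\]
The last term is bounded by $C(h\varepsilon^2+h^2\varepsilon)$. Since $s$ is positive and Lipschitz on $\K'$,
\[
c\le\lambda_\sigma\le C,\qquad\big|(\lambda_\sigma-\lambda_\sigma^\vV)\jump\vw\cdot\jump\vy\big|\le Ch\varepsilon^2 .
\]
By Lemma~\ref{face}(a), $|\Xi_\sigma(\vU)|\le C(\delta_0|\jump\vy|^2+h^3)$. Altogether,
\[
G_\sigma\ge(c-C\delta_0)|\jump\vy|^2-Ch(h^2+\varepsilon^2),
\]
with $c$ and $C$ independent of $\delta_0$. Fix $\delta_0$ so that $C\delta_0\le c$. By \eqref{co1}, $\varepsilon^2\le C(e_K+e_L)$, and the claim follows.

\emph{Case 2: $\varepsilon>\delta_0$.} Now \eqref{co1} gives $e_K+e_L\ge c$, and then
\[
1+\eta(\vU_K)+\eta(\vU_L)\le C(e_K+e_L).
\]
By \eqref{growth} and Lemma~\ref{face}(c) with $\delta=1$,
\[
\lambda_\sigma|\jump\vU|+|\jump\vy|\le C(e_K+e_L)+C\lambda_\sigma Q_\sigma .
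\]
Since $\jump\vz\cdot\jump\vU=Q_\sigma-\jump\vw\cdot\jump\vU$, Lemma~\ref{face}(a) yields
\[
G_\sigma\ge\tfrac12\lambda_\sigma Q_\sigma-Ch\big(\lambda_\sigma|\jump\vU|+|\jump\vy|\big)\ge\big(\tfrac12-Ch\big)\lambda_\sigma Q_\sigma-Ch(e_K+e_L).
\]
It remains to choose $h_0$ with $Ch_0\le\frac12$.
\end{proof}

\begin{Proposition}[Relative energy inequality]\label{relen}
For the local coefficient and $h\le h_0(R)$, there is a continuous local martingale $M$ such that, on $\Omega_R$ and for $t\le\tau_R$,
\[
\D\RE_h\le C(\RE_h+h^2)\,\D t+\D M,\qquad\D\langle M\rangle\le C\RE_h^2\,\D t .
\]
\end{Proposition}

\begin{proof}
In each cell, $e=|\vm-\vr\vv|^2/(2\vr)+P(\vr|r)$. The processes $\vr$ and $r$ have finite variation, and the martingale part of $\D(\vm-\vr\vv)$ is $\sum_k\vr\mathbf g_k\,\D W_k$. The derivatives of $\eta(\vU|\vV)$ in $\vU$ and in $\vV$ are $\vz$ and $-\eta''(\vV)\vy$. So It\^o's formula gives
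\begin{gather*}
\D\RE_h=b\,\D t+\frac12\sum_k(\vr\mathbf g_k,\mathbf g_k)\,\D t+\sum_k\big(\vr(\vu-\vv),\mathbf g_k\big)\,\D W_k,\\
b=-(\vz,\Div_h\mathbf F)+\sum_i\big(\eta''(\vV)\vf_i'(\vV)\partial_i\vV,\vy\big).
\end{gather*}
Here $\partial_i$ is the exact derivative evaluated at cell centres. By \eqref{co2}, the It\^o correction is at most $C\RE_h$, and the coefficient of $\D W_k$ is bounded by $C\beta_k\RE_h$. It remains to show that $b\le C(\RE_h+h^2)$.

By \eqref{sbp} and the definition of $\Xi_\sigma$,
\[
-(\vz,\Div_h\mathbf F)=h^2\sum_\sigma\big(\Xi_\sigma(\vU)-\lambda_\sigma\jump\vz\cdot\jump\vU\big)-\sum_i\big(\partial_i^h\vw,\vf_i(\vU)\big).
\]
Insert $\vf_i(\vU)=\vf_i(\vV)+\vf_i'(\vV)\vy+\vf_i(\vU|\vV)$, and note that $\sum_i(\partial_i^h\vw,\vf_i(\vV))=h^2\sum_\sigma\Xi_\sigma(\vV)$. By the symmetry of $\eta''\vf_i'$, the second part of $b$ equals $\sum_i(\partial_i\vw,\vf_i'(\vV)\vy)$. Hence
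\begin{align*}
b={}&-h^2\sum_\sigma G_\sigma-h^2\sum_\sigma\lambda_\sigma^\vV\jump\vw\cdot\jump\vy-h^2\sum_\sigma\Xi_\sigma(\vV)\\
&-\sum_i\big(\partial_i^h\vw,\vf_i(\vU|\vV)\big)+\sum_i\big(\partial_i\vw-\partial_i^h\vw,\vf_i'(\vV)\vy\big)=:b_1+\dots+b_5 .
\end{align*}
There are $3h^{-3}$ faces. Lemma~\ref{relface} gives $b_1\le C(h^2+\RE_h)$, Lemma~\ref{face}(a) gives $|b_3|\le Ch^2$, and \eqref{co2} gives $|b_4|\le C\RE_h$.

For $b_2$, put $\mathbf a_\sigma=\lambda_\sigma^\vV\jump\vw$. On opposite faces of a cell, the values of $\lambda^\vV_\sigma$ differ by $O(h)$ and those of $\jump\vw$ differ by $O(h^2)$, since $\|\vw\|_{C^2}\le C$. So $|\Div_h\mathbf a|\le Ch$, and $b_2=(\vy,\Div_h\mathbf a)$ by \eqref{sbp}. Also $|\partial_i\vw-\partial_i^h\vw|\le Ch$. By \eqref{co1},
\[
|b_2|+|b_5|\le Ch^3\sum_Kh|\vy_K|\le C(h^2+\RE_h).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{cesaro}: Convergence of Arithmetic Averages}\label{proof2}

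Pass to a subsequence along which $\epsilon_h\to0$ almost surely. Let $\mathcal C$ be a countable set of smooth functions which is dense in $C(\T;\R^4)$. For $\vphi\in\mathcal C$, let $I_h^{\vphi}(t)$ be the sum of the two integrals on the right of \eqref{weak}. By \eqref{moments} and the Burkholder--Davis--Gundy inequality,
\[
\E|I_h^{\vphi}(t)-I_h^{\vphi}(t')|^4\le C_{\vphi}|t-t'|^2 .
\]
Kolmogorov's criterion shows that $\|I_h^{\vphi}\|_{C^{1/5}[0,T]}$ is bounded in $L^1(\Omega)$.

Apply Lemma~\ref{komlos} and a diagonal argument to $\vU_h$ in $L^1(\Omega_T\times\T)$, to $Z_h$, and to these countably many H\"older norms. We obtain a deterministic subsequence $(h_j)$. Put $\widehat\vU_n=\frac1n\sum_{j\le n}\vU_{h_j}$. For a.e.\ $\omega$ the following hold:
\begin{itemize}
\item $\widehat\vU_n\to\vU$ a.e.\ in $(0,T)\times\T$;
\item $\widehat\vU_n$ is bounded in $L^\infty(0,T;L^\gamma\times L^\Gamma)$, because $\|\vU_h(t)\|_{L^\gamma\times L^\Gamma}\le CZ_h$;
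\item for each $\vphi\in\mathcal C$, the means $\frac1n\sum_{j\le n}I^{\vphi}_{h_j}$ are bounded in $C^{1/5}[0,T]$.
\end{itemize}
By \eqref{weak}, \eqref{init} and the Arzel\`a--Ascoli theorem, the functions $t\mapsto\int_{\T}\widehat\vU_n\cdot\vphi\,\D x$ are relatively compact in $C[0,T]$. By the first two properties, their only possible limit is $\int_{\T}\vU\cdot\vphi\,\D x$. The density of $\mathcal C$ and the uniform bound give convergence in $C_w([0,T];L^\gamma\times L^\Gamma)$. The statement about empirical measures is Lemma~\ref{young}(c). \qed

\section{Proof of Theorem~\ref{rate}: Convergence to the Regular Solution}\label{proof3}

We keep the notation of Section~\ref{relative}. We first prove that, for all $q\ge2$,
\begin{equation}\label{goal}
\E\Big[\mathbf 1_{\Omega_R}\sup_{t\le\tau_R}\RE_h(t)^q\Big]\le Ch^{2q}.
\end{equation}
On $\Omega_R$ we have $E_0\le C$, and $\RE_h\le CZ_h$ for $t\le\tau_R$. By \eqref{moments} it therefore suffices to consider small $h$. A cell average of a $C^2$ function differs from its value at the centre by $O(h^2)$. So, on $\Omega_R$,
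\begin{equation}\label{y0}
\|\vy(0)\|_{L^\infty}\le Ch^2,\qquad\|\vy(0)\|_1\le Ch,\qquad\RE_h(0)\le Ch^2 .
\end{equation}

\subsection{The local coefficient}

By Proposition~\ref{relen}, Lemma~\ref{gronwall} applies to $X(t)=\mathbf 1_{\Omega_R}(h^2+\RE_h(t\wedge\tau_R))$ and $A=0$. Together with \eqref{y0}, this gives \eqref{goal}.

\subsection{The global coefficient}

Now a single cell can make $\lambda$ large, so we need pointwise control of $\vy$. We obtain it from a discrete $W^{1,2}$ estimate, which is available because $\lambda$ is constant in space. As in \cite{Strang}, the estimate is closed by a continuity argument. Let
\[
\theta_h=\tau_R\wedge\inf\{t\le\tau_R:\|\vy(t)\|_1\ge h^{3/4}\}.
\]
We work on $\Omega_R$, for $t\le\theta_h$ and small $h$. By \eqref{y0} and Lemma~\ref{sobolev}, $\|\vy\|_1\le h^{3/4}$ and $\|\vy\|_{L^\infty}\le Ch^{1/4}$. Hence all $\vU_K$ lie in $\K'$, and $c\le\lambda\le C$.

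\emph{Step 1: the error equation.} Put $B_i=\vf_i'(\vV)$, $\mathbf n_i=\vf_i(\vU|\vV)$ and $\Theta_k=\vH_k(x^h,\vU)-\vH_k(x^h,\vV)$. Then
\begin{equation}\label{erroreq}
\D\vy=\Big[-\sum_i\partial_i^h(B_i\vy+\mathbf n_i)+h\lambda\Delta_h\vy+\boldsymbol\vartheta\Big]\D t+\sum_k\Theta_k\,\D W_k,
\end{equation}
with the truncation error $\boldsymbol\vartheta=h\lambda\Delta_h\vV+\sum_i(\partial_i-\partial_i^h)\vf_i(\vV)$. We claim that
\begin{equation}\label{sources}
\|\mathbf n_i\|_1\le C\|\vy\|_{L^\infty}\|\vy\|_1,\qquad
\|\Theta_k\|_1\le C(\beta_k+\beta_k')\|\vy\|_1,\qquad
\|\boldsymbol\vartheta\|_1\le Ch .
\end{equation}
For the first two bounds, write
\[
\mathbf n_i=\int_0^1(1-\xi)\vf_i''(\vV+\xi\vy)[\vy,\vy]\,\D\xi,\qquad
\Theta_k=\int_0^1\nabla_\vU\vH_k(x^h,\vV+\xi\vy)\,\vy\,\D\xi .
\]
Applying $D_j$ to the coefficient functions gives quantities bounded by $C(1+|D_j\vy|)$ and, by \eqref{noise2}, by $C\beta_k'(1+|D_j\vy|)$. The discrete product rule and $\|\vy\|_{L^\infty}\le1$ then give both bounds.

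For the third, $|\boldsymbol\vartheta|\le Ch$ since $\|\vV\|_{C^2}\le C$. The functionals
\[
g\mapsto h(D_j\Delta_hg)_K,\qquad g\mapsto\big(D_j(\partial_i-\partial_i^h)g\big)_K
\]
vanish on polynomials of degree at most two. They involve only point values of $g$ and $\nabla g$ in the cube $K^*$ of side $5h$ centred at $x_K$, and $W^{3,2}(K^*)\subset C^1(\overline{K^*})$. By the Bramble--Hilbert lemma and scaling, both are bounded by $Ch^{-1/2}\|\nabla^3g\|_{L^2(K^*)}$. Square this, multiply by $h^3$ and sum over $K$. Since $\vV$ and $\vf_i(\vV)$ are bounded in $W^{3,2}(\T)$, we get $\|D_j\boldsymbol\vartheta\|_0\le Ch$.

\emph{Step 2: the symmetrized energy.} Let $A=\eta''(\vV)$, $D_0=\mathrm{Id}$ and $\vy_j=D_j\vy$. Define
\[
X=\sum_{j=0}^3(A\vy_j,\vy_j),\qquad\text{so that}\qquad c\|\vy\|_1^2\le X\le C\|\vy\|_1^2 .
\]
Each $A_K$ is an It\^o process with drift bounded by $C$ and $k$-th noise coefficient bounded by $C\beta_k$. It\^o's formula, \eqref{erroreq} and \eqref{sources} give
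\[
\D X\le\Big[2\sum_{j=0}^3\Big(A\vy_j,\,h\lambda\Delta_h\vy_j-\sum_i\partial_i^hD_j(B_i\vy+\mathbf n_i)\Big)+C(X+h^2)\Big]\D t+\D M,
\]
where $\D\langle M\rangle\le CX^2\,\D t$. We estimate the diffusion, the linear transport and the nonlinear term in turn.

For the diffusion, summation by parts, $|D_iA|\le C$ and Young's inequality give
\begin{equation}\label{diff}
2h\lambda\sum_j(A\vy_j,\Delta_h\vy_j)=-2h\lambda\sum_{i,j}\big(D_i(A\vy_j),D_i\vy_j\big)\le-c_1h\|\vy\|_2^2+CX
\end{equation}
for some $c_1>0$.

For the linear transport, $D_j(B_i\vy)=B_i\vy_j+(D_jB_i)\vy(\cdot+h\ve_j)$, where the last term is absent if $j=0$. Since $\|B_i\|_{C^2}\le C$, that term contributes at most $CX$. With $L=K+h\ve_i$, the main part is
\[
\big(A\vy_j,\partial_i^h(B_i\vy_j)\big)=\frac{h^2}2\sum_K\vy_{j,K}\cdot\big(A_KB_{i,L}-B_{i,K}^\top A_L\big)\vy_{j,L}.
\]
The matrix in brackets is $O(h)$, because $A_KB_{i,K}=B_{i,K}^\top A_K$. So this part is also bounded by $CX$.

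For the nonlinear term we move $\partial_i^h$ to the first factor. By \eqref{sources}, Lemma~\ref{sobolev} and Young's inequality,
\[
2\sum_{i,j}\big|\big(\partial_i^h(A\vy_j),D_j\mathbf n_i\big)\big|\le C\|\vy\|_2^{3/2}\|\vy\|_1^{3/2}\le c_1h\|\vy\|_2^2+Ch^{-3}\|\vy\|_1^6 .
\]
The first term on the right is absorbed by \eqref{diff}. The second is at most $CX$, since $\|\vy\|_1^4\le h^3$.

We have shown that $\D X\le C(X+h^2)\,\D t+\D M$ on $[0,\theta_h]$. Lemma~\ref{gronwall} and \eqref{y0} give, for every $q\ge2$,
\begin{equation}\label{H1}
\E\Big[\mathbf 1_{\Omega_R}\sup_{t\le\theta_h}\|\vy(t)\|_1^{2q}\Big]\le C_qh^{2q}.
\end{equation}

\emph{Step 3: removal of $\theta_h$.} On the event $\mathcal B_h=\Omega_R\cap\{\theta_h<\tau_R\}$ we have $\|\vy(\theta_h)\|_1=h^{3/4}$. Markov's inequality and \eqref{H1}, with $8q$ in place of $q$, give $\p(\mathcal B_h)\le Ch^{4q}$. By the Cauchy--Schwarz inequality and \eqref{moments},
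\[
\E\Big[\mathbf 1_{\mathcal B_h}\sup_{t\le\tau_R}\RE_h^q\Big]\le C\,\p(\mathcal B_h)^{1/2}\big(\E[\mathbf 1_{\Omega_R}Z_h^{2q}]\big)^{1/2}\le Ch^{2q}.
\]
On $\Omega_R\setminus\mathcal B_h$ we have $\theta_h=\tau_R$ and $\RE_h\le C\|\vy\|_0^2$, so \eqref{H1} applies. This proves \eqref{goal}.

\subsection{Conclusion}

Let $\mathcal E_h=\int_{\T}\eta(\vU_h|\vV(t,x))\,\D x$. For $x\in K$, by \eqref{co1},
\[
\eta(\vU_K|\vV(x))=e_K+\eta(\vV_K|\vV(x))+\big(\eta'(\vV_K)-\eta'(\vV(x))\big)\cdot\vy_K\le C(e_K+h^2).
\]
So $\mathcal E_h\le C(\RE_h+h^2)$, and \eqref{goal} gives the first estimate in \eqref{rateq}. The range $1\le q<2$ follows by H\"older's inequality.

By \eqref{Pc},
\[
\|\vr_h-r\|_{L^{\gamma\wedge2}}\le C\big(\mathcal E_h^{1/2}+\mathcal E_h^{1/(\gamma\wedge2)}\big),\qquad\|\vr_h\|_{L^\gamma}^\gamma\le C(1+\mathcal E_h).
\]
Since $\frac1\Gamma=\frac12+\frac1{2\gamma}$ and $\Gamma\le\gamma\wedge2$, H\"older's inequality gives
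\[
\|\vm_h-r\vv\|_{L^\Gamma}\le\|\vr_h\|_{L^\gamma}^{1/2}\,\|\sqrt{\vr_h}(\vu_h-\vv)\|_{L^2}+C\|\vr_h-r\|_{L^{\gamma\wedge2}} .
\]
Thus $\operatorname{err}_h\le C(\mathcal E_h^{1/2}+\mathcal E_h)$, and the second estimate in \eqref{rateq} follows from the first.

Finally, let $\alpha<\alpha'<1$ and choose $q\ge1$ with $q(1-\alpha')>1$. For $h=1/N$, Markov's inequality gives
\[
\p\Big(\Omega_R\cap\Big\{\sup_{t\le\tau_R}\operatorname{err}_h(t)>h^{\alpha'}\Big\}\Big)\le CN^{-q(1-\alpha')},
\]
which is summable in $N$. By the Borel--Cantelli lemma, $h^{-\alpha}\sup_{t\le\tau_R}\operatorname{err}_h(t)\to0$ a.s.\ on $\Omega_R$, for every integer $R$. For almost every $\omega$ there is an integer $R$ with $\omega\in\Omega_R$ and $\tau_R(\omega)=\mathfrak t(\omega)$. This proves the last assertion. \qed

\end{document}
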